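# THE SET OF INFINITE VALENCE VALUES ON AN ARBITRARY SIMPLY CONNECTED DOMAIN

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Let $g$ be a nonconstant, nonunivalent analytic function on a half-plane. We prove (Theorem A) that on every simply connected domain $D\ne\mathbb C$, and for every gauge $h$ with $h(t)/t\to\infty$ as $t\to0$, there is a function $f$ with $f'=g'\circ\rho$ whose infinitely assumed values have non-$\sigma$-finite Hausdorff $h$-measure near each boundary value of $f$. Gevirtz had obtained dimension 1 for half-planes and smooth Jordan domains. The condition on $h$ is necessary whenever $D$ is bounded by a rectifiable Jordan curve and $f'$ is bounded (Theorem B). On a half-plane $f$ can be made to assume every complex value infinitely often, and on a quasidisc with regular boundary of dimension $s>1$ its infinitely assumed values can have positive $s$-dimensional measure (Theorem C). These results are applied to the Becker criterion (Theorem D).

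## 1. Introduction.

For $f$ analytic on a domain $D$, let $\mathcal I(f)$ be the set of values having infinitely many preimages under $f$. By $f(\partial D)$ we mean the set of finite limits of sequences $f(z_n)$, where $z_n$ leaves every compact subset of $D$. We write $\mathbb H$ for the upper half-plane, $\Delta(a,r)$ for the open disc with center $a$ and radius $r$, and $\Delta=\Delta(0,1)$. An *annulus* is a set $\{m\le|w|\le M\}$ with $0<m<M<\infty$, and $|X|$ is the diameter of a set $X$.

A *gauge* is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$. The corresponding Hausdorff measure is $\lambda_h$, written $\lambda_s$ when $h(t)=t^s$.

Let $g$ be nonunivalent on $\mathbb H$ with $g'\neq0$, and let $D$ be a half-plane or a smoothly bounded Jordan domain. Refining [G1, Lemma 6], Gevirtz [G2, Theorem A] found an analytic $\rho:D\to\mathbb H$ such that, if $f'=g'\circ\rho$, then $\mathcal I(f)$ has Hausdorff dimension 1 near every point of $f(\partial D)$. In [G2, §4] he left open the class of simply connected domains to which such conclusions apply. Our main result removes all assumptions on the boundary and replaces dimension 1 by the best possible statement about Hausdorff measures.

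**Theorem A.** *Let $g$ be analytic, nonconstant and nonunivalent on $\mathbb H$, let $D\neq\mathbb C$ be any simply connected domain, and let $h$ be a gauge with $h(t)/t\to\infty$ as $t\to0$. Then there is an analytic $\rho:D\to\mathbb H$ such that the values of $g'\circ\rho$ lie in an annulus and, if $f'=g'\circ\rho$, the set $\mathcal I(f)\cap\Delta(w,r)$ has non-$\sigma$-finite $\lambda_h$-measure for all $w\in f(\partial D)$ and $r>0$.*

The choice $h(t)=t\log(e+1/t)$ gives the following.

**Corollary.** *Let $\Omega\subset\mathbb C\setminus\{0\}$, and suppose that $f'(\mathbb H)\subset\Omega$ does not imply univalence on $\mathbb H$. Then every simply connected $D\ne\mathbb C$ carries an $f$ with $f'(D)\subset\Omega$ for which $\mathcal I(f)$ has dimension at least 1 near each point of $f(\partial D)$.*

In particular, a first-order univalence criterion that holds on even one simply connected domain other than $\mathbb C$ holds on the half-plane.

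For smooth Jordan domains and $f'$ with values in an annulus, [G2, Theorem B] gives $\lambda_1(\mathcal I(f))=0$. The following extension, proved in §2, shows that no further gauge can be admitted in Theorem A.

**Theorem B.** *Let $D$ be bounded by a rectifiable Jordan curve, and let $f$ be nonconstant and analytic on $D$ with bounded derivative. If $\liminf_{t\to0}h(t)/t<\infty$, then $\lambda_h(\mathcal I(f))=0$.*

For particular domains of other kinds $\mathcal I(f)$ can be larger. Call $\partial D$ *$s$-regular* if $\lambda_s(\partial D\cap\Delta(w,r))$ lies between two positive constant multiples of $r^s$ for $w\in\partial D$ and $0<r<|\partial D|$. The von Koch snowflake is an example.

**Theorem C.** *Let $g$ be as in Theorem A. In each of the following cases there is an analytic $\rho:D\to\mathbb H$ such that $f'=g'\circ\rho$ has its values in an annulus and $f$ has the stated property.*

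(i) *If $D=\mathbb H$, then $\mathcal I(f)=\mathbb C$.*

(ii) *If $D$ is a bounded quasidisc with $s$-regular boundary and $s>1$, then $0<\lambda_s(\mathcal I(f))<\infty$.*

In (ii) the measure is finite for every nonconstant $f$ with bounded derivative, so this too is optimal. We do not determine the largest possible dimension of $\mathcal I(f)$ for each individual irregular domain.

Theorem A is proved in §3 and Theorem C in §4. In §5 we deduce the following improvement of [G2, Theorem C]. Earlier results on valence beyond Becker's constant are in [A] and [AK].

**Theorem D.** *Let $\tau>1$.*

(i) *Some $f$ on $\mathbb H$ with $|f''/f'|\le\tau/(2\Im z)$ assumes every complex value infinitely often.*

(ii) *For each $h$ as in Theorem A, some $f$ on $\Delta$ with $|f''/f'|\le\tau/(1-|z|^2)$ has $\mathcal I(f)$ of non-$\sigma$-finite $\lambda_h$-measure near every point of $f(\partial\Delta)$.*

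(iii) *Some $f$ on $\Delta$ with $|f''/f'|\le\tau/(1-|z|^2)$ has $\dim\mathcal I(f)>1$.*

*In* (i) *and* (ii) *the values of $f'$ can be confined to an annulus.*

The plan of repeatedly inserting small copies of a map that covers part of its own boundary is Gevirtz's. A general domain need not resemble a half-plane anywhere, so we must first show that such maps exist. We do this by applying the maximum principle to the Grunsky inequalities, a device that goes back to Zhuravlev [Z]; see [KS] for a related polynomial convexity theorem. The copies are patched together with peak functions, as is customary in the theory of uniform algebras. A projection estimate replaces the bi-Lipschitz estimate of [G2].

## 2. Proof of Theorem B.

Let $\varphi$ map $\Delta$ conformally onto $D$ and put $F=f\circ\varphi$. Then $F'\in H^1$. Hence $F$ is continuous on $\overline\Delta$, and the curves $\Gamma_t(\theta)=F(te^{i\theta})$, $0<t\le1$, have lengths at most some $\ell<\infty$. Also $\mathcal I(f)\subset F(\partial\Delta)$.

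For $t<1$ let $V_n(t)$ be the open set of values taken at least $n$ times by $F$ in $|z|<t$. By the argument principle, $\Gamma_t$ winds at least $n$ times around each point of $V_n(t)\setminus\Gamma_t$. So a horizontal line meeting $V_n(t)$ meets $\Gamma_t$ for at least $n$ parameter values. Banach's indicatrix formula gives $\lambda_1(\Im V_n(t))\le\ell/n$. Letting $t\uparrow1$ and then $n\to\infty$, we get $\lambda_1(\Im\,\mathcal I(f))=0$. The same holds for the real part.

Let $\gamma$ parametrize $\Gamma_1$ by arc length and put $E=\gamma^{-1}(\mathcal I(f))$, a Borel set. The Lipschitz functions $\Re\gamma$ and $\Im\gamma$ map $E$ onto null sets, so their derivatives vanish almost everywhere on $E$. Since $|\gamma'|=1$ almost everywhere, $\lambda_1(E)=0$.

Choose $C$ such that $h(t)\le Ct$ for arbitrarily small $t$. Covering by intervals of such lengths shows that $\lambda_h(J)\le C\lambda_1(J)$ for every interval $J$. Hence $\lambda_h(\mathcal I(f))\le\lambda_h(E)=0$. ∎

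## 3. Proof of Theorem A.

### 3.1. Preliminary considerations.

We may assume that $g'$ has no zeros. Indeed, near a zero of order $k$ we have $g'=\psi^k$ with $\psi$ conformal. For small $\epsilon>0$ the function $j(z)=\psi^{-1}(\epsilon e^{iz/k})$ maps $\mathbb H$ into itself, and $g'\circ j=\epsilon^ke^{iz}$. We replace $g$ by an antiderivative of this function, which is nonunivalent.

Let $\kappa(z)=(z-i)/(z+i)$ and, for $0<r_0<1$, put $G(w)=g'(\kappa^{-1}(r_0w))$. As $r_0\to1$, $G(r_0\kappa)\to g'$ locally uniformly. By Hurwitz's theorem we can fix $r_0$ so that *the antiderivatives of $G(r_0\kappa)$ are not univalent on $\mathbb H$*. The function $G$ is analytic on $\overline\Delta$ and satisfies $0<m\le|G|\le M$ there, for some $m$ and $M$.

Let $\mathcal B$ be the set of analytic functions $u$ on $\Delta$ with $\|u\|=\sup|u|\le1$. With the topology of locally uniform convergence it is a compact metrizable space, in which the functions with $\|u\|<1$ are dense. Let $\varphi$ map $\Delta$ conformally onto $D$, and for $u\in\mathcal B$ define

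$$F_u(z)=\int_0^zG(u(\zeta))\varphi'(\zeta)\,d\zeta,\qquad f_u=F_u\circ\varphi^{-1}.$$

Then $f_u'=g'\circ\rho$ with $\rho=\kappa^{-1}(r_0\,u\circ\varphi^{-1})$, and $m\le|f_u'|\le M$. It remains to choose $u$.

Let $\beta$ be the hyperbolic distance, with line element $2|dz|/(1-|z|^2)$. Let $B(z,R)$ be the closed hyperbolic disc of radius $R$ about $z$, and let $C_t$ be the circle $|z|=t$. Put $d(z)=(1-|z|^2)|\varphi'(z)|$. Koebe's theorems give

$$\operatorname{dist}(\varphi(z),\partial D)\le d(z)\le4\operatorname{dist}(\varphi(z),\partial D),\tag{1}$$

$$d(z')\le e^{2\beta(z,z')}d(z),\qquad |F_u(z')-F_u(z)|\le Me^{2\beta(z,z')}d(z).\tag{2}$$

Since also $(1-|z|^2)|F_u'(z)|\ge m\,d(z)$, there is a constant $c=c(m,M)>0$ such that, for all $z$ and $u$,

(3) *$F_u$ has an inverse branch $\Delta(F_u(z),c\,d(z))\to B(z,\frac14)$ taking $F_u(z)$ to $z$.*

On $B(z,\frac14)$ the function $d$ lies between $d(z)/2$ and $2d(z)$.

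Finally, for $0<\alpha<1$ and $\Re w\ge0$ put $\Phi_\alpha(w)=(1+w^\alpha)^{-1}$. Then

$$|\Phi_\alpha|+|1-\Phi_\alpha|\le\sec(\alpha\pi/2),\tag{4}$$

and each term on the left is at most 1.

### 3.2. Passage from $\mathbb H$ to $D$.

We use Grunsky's criterion [P1, Chapter 3]. Let $V(z)=z+\cdots$ be locally univalent in $\Delta$, and define $c_{jk}$ by
$$\log\frac{V(z)-V(w)}{z-w}=\sum_{j,k\ge0}c_{jk}z^jw^k$$
near the origin. Each $c_{jk}$ is a polynomial in the Taylor coefficients of $V$, and $V$ is univalent if and only if

$$\Big|\sum_{j,k=1}^nc_{jk}x_jx_k\Big|\le\sum_{j=1}^n\frac{|x_j|^2}{j}\qquad(n\ge1,\ x\in\mathbb C^n).\tag{5}$$

**Lemma 1.** *Let $U$ be locally univalent but not univalent on $\mathbb H$, and let $\psi$ be univalent on $\mathbb H$. Then for some real $t$ the antiderivatives of $U'(z)\psi'(z+t)$ are not univalent on $\mathbb H$.*

**Proof.** For complex $t$ with $\Im t\ge0$ put
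$$U_t(z)=\int_i^zU'(\zeta)\frac{\psi'(\zeta+t)}{\psi'(i+t)}\,d\zeta,\qquad z\in\mathbb H .$$
The distortion estimate $|\psi''(z)/\psi'(z)|\le3/\Im z$ gives
$$\Big|\log\frac{\psi'(\zeta+t)}{\psi'(i+t)}\Big|\le\frac{3|\zeta-i|}{\min(1,\Im\zeta)+\Im t}.$$
Thus the $U_t$ are locally bounded, uniformly in $t$, and $U_t\to U-U(i)$ locally uniformly as $\Im t\to\infty$.

Let $V_t=z+\cdots$ be the normalized multiple of $U_t\circ\kappa^{-1}$; the normalizing factor does not depend on $t$. The Taylor coefficients of $V_t$, and hence its Grunsky coefficients, are bounded continuous functions of $t$ in the closed half-plane, analytic in its interior.

If $U_t$ were univalent for all real $t$, then (5) would hold for those $t$. By the maximum principle for bounded functions in a half-plane, it would hold for all $t\in\mathbb H$. Letting $\Im t\to\infty$ would show that $U$ is univalent. ∎

### 3.3. Folds.

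We call a pair $(a,b)$ of points of $\Delta$ a *fold* of $u\in\mathcal B$ if

$$|F_u(a)-F_u(b)|+10M\,d(a)<c\,d(b).\tag{6}$$

By (3), the closed disc of radius $10M\,d(a)$ about $F_u(a)$ is then contained in $F_u(B(b,\frac14))$.

**Lemma 2.** *For every univalent $\varphi$, some $\sigma\in\mathcal B$ with $\|\sigma\|\le r_0$ has a fold.*

**Proof.** Apply Lemma 1 with $U'=G(r_0\kappa)$ and $\psi=\varphi\circ\kappa^{-1}$, and put $\sigma(z)=r_0\kappa(\kappa^{-1}(z)-t)$. Then $F=F_\sigma$ is not univalent. The function $\sigma$ is $r_0$ times an automorphism of $\Delta$, so it is continuous on $\overline\Delta$.

Suppose that $\sigma$ has no fold. Then $F(a)=F(b)$ implies $d(a)\ge c\,d(b)/(10M)$. Fix $w=F(b)$. By (3), each $w'\in\Delta(w,c\,d(b))$ has a preimage at which $d\ge d(b)/2$. Hence $d\ge c\,d(b)/(20M)$ at all preimages of $w'$. By (3) again, every inverse branch at $w'$ is defined on a disc about $w'$ of radius $c^2d(b)/(20M)$. So a small disc about $w$ is evenly covered, and $F:\Delta\to F(\Delta)$ is a covering map.

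As $F$ is not univalent, it has a deck transformation $T\ne\mathrm{id}$. This has no fixed point in $\Delta$, so its iterates $T^n$ converge locally uniformly to a point $\zeta\in\partial\Delta$. Differentiating $F=F\circ T^n$ gives
$$(\varphi\circ T^n)'=\frac{F'}{G(\sigma\circ T^n)}\longrightarrow\frac{F'}{G(\sigma(\zeta))}.$$
The functions $\varphi\circ T^n$ are univalent, so $F$ is univalent by Hurwitz's theorem. This is a contradiction. ∎

**Lemma 3.** *There are $R>0$ and $\delta\in(0,1)$, depending only on $G$ and $r_0$, with the following property. To each $p\in\Delta$ one can assign $\sigma_p\in\mathcal B$ with $\|\sigma_p\|\le r_0$, and points $a_p,b_p\in B(p,R)$, so that $(a_p,b_p)$ is a fold of every $u\in\mathcal B$ with $|u-\sigma_p|\le2\delta$ on $B(p,R)$.*

**Proof.** Condition (6) is invariant under automorphisms of $\Delta$ and under affine changes of $\varphi$. So we may take $p=0$, $\varphi(0)=0$ and $\varphi'(0)=1$. The univalent functions so normalized form a compact family.

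For each member of this family Lemma 2 supplies $\sigma$, $a$ and $b$. The strict inequality (6) persists under small changes of $\varphi'$ and $u$ on the segment $[a,b]$. Hence these data serve, with some $R$ and $\delta$, for a neighborhood of that member. Finitely many such neighborhoods cover the family. ∎

### 3.4. Insertion of folds.

**Lemma 4.** *Let $\|u\|<1$. There is a constant $A$ such that, for all $t<1$ close enough to 1, there are $u_t\in\mathcal B$ and a finite set $\Lambda_t\subset C_t$ with these properties:*

(i) *$\|u_t\|\le1-1/A$, and each point of $C_t$ is within hyperbolic distance $A$ of $\Lambda_t$;*

(ii) *$|u_t-\sigma_p|\le\delta$ on $B(p,R)$ for each $p\in\Lambda_t$;*

(iii) *$|u_t(z)-u(z)|\le A\big(\frac{1-t}{1-|z|}\big)^3$ for $z\in\Delta$;*

(iv) *$|F_{u_t}(z)-F_u(z)|\le A\,d(z)$ for $z\in C_t$.*

**Proof.** All constants in this proof are independent of $t$. Put $r_1=\max(r_0,\|u\|)$ and choose $0<\epsilon\le\delta/4$ with $r_1(1+3\epsilon)<1$. Choose $R'\ge1$ such that $B(t\zeta,R)\subset\Delta(\zeta,R'(1-t))$ whenever $|\zeta|=1$. Let
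$$\Phi(w)=\Phi_\alpha(\gamma_1w)(1+\gamma_2w)^{-4},\qquad\Re w\ge0 .$$
As $\gamma_2\to0$ this tends uniformly to $\Phi_\alpha(\gamma_1w)$, since $\Phi_\alpha$ vanishes at infinity. By (4), choosing $\alpha,\gamma_1,\gamma_2>0$ small, in this order, we obtain
$$|\Phi|+|1-\Phi|\le1+\epsilon,\qquad|\Phi(w)|\le C|w|^{-4},\qquad|1-\Phi(w)|\le\epsilon\ \text{ for }|w|\le R'.$$

Let $T>R'$ be a large constant, let $N=\lfloor1/(T(1-t))\rfloor$, and put
$$\zeta_k=e^{2\pi ik/N},\qquad p_k=t\zeta_k,\qquad\Lambda_t=\{p_1,\dots,p_N\},$$
$$P_k(z)=\Phi\Big(\frac{1-\bar\zeta_kz}{1-t}\Big),\qquad u_t=u+\sum_{k=1}^NP_k\,(\sigma_{p_k}-u).$$
Consecutive points of $\Lambda_t$ are joined by arcs of $C_t$ of bounded hyperbolic length.

Given $z\in\Delta$, let $\zeta_j$ be a root nearest to $z$. If $k$ has cyclic distance $l$ from $j$, then
$$|1-\bar\zeta_kz|=|z-\zeta_k|\ge\tfrac12|\zeta_j-\zeta_k|\ge2Tl(1-t).\tag{7}$$
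So we can fix $T$ such that $\sum_{k\ne j}|P_k(z)|\le\epsilon$. Then $|u_t(z)|\le r_1(1+\epsilon)+2r_1\epsilon$, and (i) follows.

For $z\in B(p_j,R)$ the nearest root is $\zeta_j$, because $T>R'$. Hence $|u_t(z)-\sigma_{p_j}(z)|\le2|1-P_j(z)|+2\epsilon\le\delta$, which is (ii).

Put $x=(1-|z|)/(1-t)$. For $x\le1$, (iii) is trivial. For $x\ge1$ it follows from (7), which gives
$$\sum_k|P_k(z)|\le2C\sum_{l\ge0}\max(x,l)^{-4}\le C'x^{-3}.$$

Finally, let $z=t\zeta\in C_t$. By (2), $d(r\zeta)\le4\big(\frac{1-r}{1-t}\big)^2d(z)$ for $0\le r\le t$. Since $G$ is Lipschitz on $\overline\Delta$, integrating (iii) along the radius gives
$$|F_{u_t}(z)-F_u(z)|\le C''d(z)\int_0^t\frac{1-t}{(1-r)^2}\,dr\le C''d(z).\qquad∎$$

### 3.5. A projection estimate.

**Lemma 5.** *There is $\epsilon_0=\epsilon_0(m,M)>0$ with the following property. Let $u\in\mathcal B$, $a\in\Delta$ and $r>0$. Put $L=5M\,d(a)$, and let $\Sigma$ be the closed square with center $F_u(a)$ and sides of length $2L$ parallel to the axes. Then for all $t$ close enough to 1 the compact set*
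$$Z=\Sigma\cap F_u(\{z\in C_t:d(z)\le r\})$$
*satisfies $\max\{\lambda_1(\Re Z),\lambda_1(\Im Z)\}\ge\epsilon_0L$.*

**Proof.** Write $F=F_u$. Take $\epsilon_0=1/n$, where the integer $n$ exceeds $4$, $10M/c$ and $72\pi M^2/m^2$. Suppose that both projections have measure less than $L/n$.

Call a horizontal or vertical chord of $\Sigma$ *free* if it misses $Z$. Divide $\Sigma$ into $2n$ equal vertical strips and choose a free vertical chord inside each. Do the same horizontally. The chosen chords cut out a rectangle $\Pi$, divided by a grid into cells with sides at most $2L/n$. Some vertex $w_0$ differs from $F(a)$ by at most $L/n$ in each coordinate. Then $\Delta(w_0,L/2)\subset\Pi$, and by (3) we have $w_0=F(z_0)$ with $z_0\in B(a,\frac14)$.

By (1), if $t$ is close enough to 1, then $B(a,\frac14)$ lies inside $C_t$ and $d(z)\le r$ at every $z\in C_t$ for which $\varphi(z)$ is within $16L/m$ of $\varphi(B(a,\frac14))$. For such $t$, every path of length at most $16L$ that starts at $w_0$ and runs along free chords has an $F$-lift starting at $z_0$. Indeed, the $\varphi$-image of a partial lift has length at most $16L/m$, so the lift cannot reach $C_t$ without the path meeting $Z$. It therefore stays in a compact set and can be continued. This justifies all the lifts below.

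Consider a cell with a corner $v$. Let $z^0$ be the endpoint of the lift of a grid path from $w_0$ to $v$ of length at most $4L$. Let $z^k$ be the point reached from $z^0$ after $k$ circuits of the cell. We claim that $z^1=z^0$.

Suppose first that $z^0,\dots,z^{n-1}$ are distinct. The union $W$ of all free horizontal chords is relatively open in $\Sigma$ and has area at least $2L^2$. Join $v$ to each point of $W$ by a vertical segment followed by a horizontal one. Lifting these paths from $z^k$ defines an inverse branch of $F$ on $W$. By uniqueness of lifts, these $n$ branches have disjoint ranges. The $\varphi$-image of each range has area at least $2L^2/M^2$ and lies within distance $(8L+4L)/m$ of $\varphi(z^0)$. Since $\varphi$ is univalent,
$$2nL^2/M^2\le144\pi L^2/m^2,$$
contrary to the choice of $n$.

Two of the points therefore coincide, and by lifting backwards we find a least $k\ge1$ with $z^k=z^0$. The lift of $k$ circuits is a Jordan curve in $\Delta$. By the argument principle, $F$ maps its interior properly onto the open cell with degree $k$. As $F'\ne0$ and the cell is simply connected, $k=1$. This proves the claim.

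Take the spanning tree of the grid formed by its horizontal lines and the vertical line through $w_0$. The fundamental group of the grid is generated by loops that follow this tree to a cell, circle the cell and return. Each of them lifts to a closed curve at $z_0$, and hence so does every grid loop at $w_0$.

Apply this to a loop that runs to $\partial\Pi$, follows $\partial\Pi$ once and returns. We obtain a Jordan curve which $F$ maps injectively onto $\partial\Pi$. Hence $F$ has an inverse branch on $\Pi$, and by uniqueness of lifts it takes $w_0$ to $z_0$. The Schwarz–Pick lemma, applied to this branch on $\Delta(w_0,L/2)$, gives
$$L/2\le(1-|z_0|^2)|F'(z_0)|\le M\,d(z_0)\le2M\,d(a).$$
This contradicts $L=5M\,d(a)$. ∎

### 3.6. Construction of $f$.

Put
$$\omega(r)=\Big(\inf_{0<t\le r}h(t)/t\Big)^{1/2}.$$
This function is positive and nonincreasing, $\omega(r)\to\infty$ as $r\to0$, and $r\omega(r)\le h(r)/\omega(r)$.

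We construct countably many rooted trees. Each *node* consists of a point $a\in\Delta$, a closed disc $Q$ of radius $10M\,d(a)$, and a mass $\mu(Q)$ with
$$0<\mu(Q)\le|Q|\,\omega(|Q|).\tag{8}$$
A node other than a root also carries a point $b\in\Delta$. We say that $u\in\mathcal B$ is *compatible* with a node if $F_u(a)$ is at distance less than $M\,d(a)$ from the center of $Q$ and, unless the node is a root,
$$Q\subset\Delta(F_u(b),c\,d(b)).\tag{9}$$
Compatibility is an open condition on $u$.

Let $\{q_n\}$ be dense in $\Delta$. At the start of stage $n$ we have finitely many nodes, and a nonempty open set $\mathcal U_n\subset\mathcal B$ whose members are compatible with all of them. Initially there are no nodes and $\mathcal U_1=\mathcal B$.

Choose $u\in\mathcal U_n$ with $\|u\|<1$ and apply Lemma 4. By (iii) of that lemma, $u_t\in\mathcal U_n$ for $t$ near 1. By Lemmas 3 and 4 and (2), there is a constant $A'$, independent of $t$, with the following property. For each $z\in C_t$, the function $u_t$ has a fold $(a',b')$ in $B(z,A')$ such that the closed disc $Q'$ of radius $10M\,d(a')$ about $F_{u_t}(a')$ satisfies
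$$Q'\subset\Delta(F_u(z),A'd(z)),\qquad|Q'|\ge d(z)/A'.\tag{10}$$

We shall choose $r>0$ small and then $t$ near 1. Let $(a,Q)$ be any node that has no children yet, and apply Lemma 5 to $u$, $a$ and $r$. The square $\Sigma$ lies in the interior of $Q$, since $1+5\sqrt2<10$. One projection of $Z$, say $Y=\Re Z$, has measure at least $\epsilon_0|Q|/4$.

For each $y\in Y$ choose $z\in C_t$ with $d(z)\le r$, $F_u(z)\in\Sigma$ and $\Re F_u(z)=y$. Take the open interval with center $y$ and length $4A'd(z)$. By compactness and the Vitali covering lemma, there are finitely many disjoint intervals $I_i$ among these with
$$\sum_i|I_i|\ge\epsilon_0|Q|/12 .$$
The corresponding folds $(a_i,b_i)$ and discs $Q_i$ from (10) are the children of $Q$. Note that *$\Re Q_i$ lies in the middle half of $I_i$*. Define
$$\mu(Q_i)=\mu(Q)\frac{|I_i|}{\sum_j|I_j|}\le\frac{12}{\epsilon_0}\,\omega(|Q|)\,|I_i|.\tag{11}$$

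By (10), $|I_i|\le4A'^2|Q_i|$ and $|Q_i|\le2A'r$. So if $r$ is small enough, all the new nodes satisfy (8), lie inside their parents, and have diameter less than $1/n$. Having fixed $r$, we take $t$ so close to 1 that Lemma 5 applies at each of the finitely many childless nodes, that $u_t\in\mathcal U_n$, and that every new point $b_i$ has $|b_i|>1-1/n$.

We also add a new root, with $a=q_n$, with its disc centered at $F_{u_t}(q_n)$, and with any mass satisfying (8). Now $u_t$ is compatible with all the nodes. Let $\mathcal U_{n+1}$ be an open neighborhood of $u_t$, consisting of compatible functions, whose closure lies in $\mathcal U_n$. This completes stage $n$.

By compactness there is a $u\in\bigcap_n\mathcal U_n$. We put $F=F_u$ and $f=f_u$.

### 3.7. The size of $\mathcal I(f)$.

Fix one tree, and let $E$ be the compact set of points lying in a disc of each of its generations. The discs of a generation are disjoint and their diameters tend to 0. The masses therefore define a nonzero measure $\mu$ on $E$, which has no atoms by (8).

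By (9) and (3), each point of $E$ has a preimage under $F$ in $B(b,\frac14)$ for a sequence of points $b$ tending to $\partial\Delta$. Hence $E\subset\mathcal I(f)$.

Let $X\subset E$ have at least two points, and let $Q$ be the last disc of the tree containing $X$. Then $X$ meets at least two children of $Q$. If it meets $Q_i$, its projection meets both the middle half of $I_i$ and the complement of $I_i$. The interval spanned by this projection thus contains a quarter of $I_i$. So the lengths of these $I_i$ add up to at most $4|X|$, and (11) gives, in the sense of outer measure,
$$\mu(X)\le\frac{48}{\epsilon_0}\,\omega(|Q|)\,|X|\le\frac{48}{\epsilon_0}\,\omega(|X|)\,|X|\le\frac{48}{\epsilon_0}\,\frac{h(|X|)}{\omega(|X|)}.$$
Since $\omega(r)\to\infty$ as $r\to0$, the measure $\mu$ vanishes on all sets of finite $\lambda_h$-measure. Therefore $E$ is not $\sigma$-finite for $\lambda_h$.

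For the $n$-th tree, $E\subset\Delta(F(q_n),11M\,d(q_n))$. By the density of $\{q_n\}$ we conclude that

(12) *$\mathcal I(f)\cap\Delta(F(z),12M\,d(z))$ has non-$\sigma$-finite $\lambda_h$-measure for every $z\in\Delta$.*

Now let $w\in f(\partial D)$, so that $F(z_k)\to w$ for some sequence with $|z_k|\to1$. If $d(z_k)\to0$, the conclusion of Theorem A at $w$ follows from (12). Otherwise, (3) shows that along a subsequence the sets $F(B(z_k,\frac14))$ all contain a fixed disc about $w$. That disc then lies in $\mathcal I(f)$, and the conclusion again holds. ∎

## 4. Proof of Theorem C.

We keep the notation of §§3.1–3.4.

### 4.1. The half-plane.

Using $\varphi=\kappa^{-1}$, transfer all the objects to $\mathbb H$, so that $d(z)=2\Im z$. We normalize by $f_u(z)=\int_0^zG(u)\,d\zeta$. For fixed $z$ this depends continuously on $u$, by bounded convergence.

Take $\sigma$ and a fold $(a,b)$ from Lemma 2. After a real translation we have $\Re a=0$. Then $|f_\sigma(a)|\le M\,d(a)$, and (6) gives $|f_\sigma(b)|<c\,d(b)$.

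Let $\mathcal V_n$ be the open set of those $u\in\mathcal B$ for which $|f_u(z)|+n<c\,d(z)$ at some $z\in\mathbb H$. We show that it is dense. Given $\|u\|<1$, put
$$u_k(z)=P_k(z)u(z)+(1-P_k(z))\,\sigma(z/k^2),\qquad P_k(z)=\Phi_\alpha(-iz/k).$$
By (4), $u_k\in\mathcal B$ for all $k$ if $\alpha$ is small. As $k\to\infty$, $u_k\to u$ and $u_k(k^2z)\to\sigma(z)$ locally uniformly. By bounded convergence, $k^{-2}f_{u_k}(k^2b)\to f_\sigma(b)$. So the point $z=k^2b$ shows that $u_k\in\mathcal V_n$ for large $k$.

By Baire's theorem there is a $u\in\bigcap_n\mathcal V_n$. The corresponding points $z_n$ satisfy $\Im z_n\to\infty$, and $\Delta(0,n)\subset f_u(B(z_n,\frac14))$ by (3). Thus $\mathcal I(f_u)=\mathbb C$. ∎

### 4.2. Quasidiscs.

Let $D$ be as in (ii). Then $\varphi$ extends to a quasisymmetric homeomorphism of $\overline\Delta$ onto $\overline D$, and $\partial D$ has zero area. For distinct $x,y\in\partial\Delta$ put $z_{xy}=(1-|x-y|/2)x$. We use the standard estimates (see [P2, Chapter 5])
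$$C^{-1}d(z_{xy})\le|\varphi(x)-\varphi(y)|\le C\,d(z_{xy}),\qquad d(t'x)\le C\Big(\frac{1-t'}{1-t}\Big)^\eta d(tx)\quad(0\le t\le t'<1),$$
where $C,\eta>0$ are constants.

Join $x$ to $y$ by two radial segments and the shorter arc of the circle $|z|=|z_{xy}|$. The $\varphi$-image of this path has length $O(d(z_{xy}))$. The part of the path outside $B(z_{xy},R_1)$ contributes an arbitrarily small multiple of $d(z_{xy})$ if $R_1$ is large. Integrating $F_u'$ along radii and along these paths, we obtain two facts.

(Q1) The map $u\mapsto F_u$ is continuous from $\mathcal B$ to $C(\overline\Delta)$, and the functions $f_u$ are uniformly Lipschitz on $\partial D$.

(Q2) There are $R_1,\delta_1>0$ such that, if the oscillation of $u$ on $B(z_{xy},R_1)$ is at most $\delta_1$, then $|F_u(x)-F_u(y)|\ge\frac m2|\varphi(x)-\varphi(y)|$.

In the same way, any nonconstant $f$ with bounded derivative is continuous on $\overline D$ and Lipschitz on $\partial D$. Hence $\lambda_s(\mathcal I(f))\le\lambda_s(f(\partial D))<\infty$.

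For the lower bound, define $\nu(S)=\lambda_s(\varphi(S))$ for $S\subset\partial\Delta$.

**Lemma 6.** *Let $u\in\mathcal B$. For almost every $\xi\in\Delta$, the function $F_{\xi u}$ is injective on a Borel subset of $\partial\Delta$ of full $\nu$-measure.*

**Proof.** Fix $w_0\in\partial D$, and let $H(\xi,w)=f_{\xi u}(w)-f_{\xi u}(w_0)$ for $w\in\partial D\setminus\{w_0\}$. This is analytic in $\xi$, and $H(0,w)=G(0)(w-w_0)\ne0$. So at each zero of $H$ there is a $k\ge0$ with $\partial_\xi^kH=0\ne\partial_\xi^{k+1}H$.

By (Q1) and Cauchy's estimates, these derivatives are locally Lipschitz in $(\xi,w)$. Near the point in question, the zeros of $\partial_\xi^kH$ therefore form the graph of a Lipschitz function $\xi(w)$ on a subset of $\partial D$. Hence the set of $\xi$ for which $H(\xi,\cdot)$ has a zero is covered by countably many Lipschitz images of subsets of $\partial D$, and so has zero area. The set of exceptional pairs $(\xi,w_0)$ is $\sigma$-compact, and Fubini's theorem completes the proof. ∎

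Apply Lemma 4 to $u=0$, and put $\chi_t(z)=u_t((1-\epsilon(1-t))z)$ with a small fixed $\epsilon>0$. By the Schwarz–Pick lemma we may assume that $|\chi_t-\sigma_p|\le3\delta/2$ on $B(p,R)$ for all $p\in\Lambda_t$. Moreover, $\chi_t$ is analytic on $\overline\Delta$, and
$$\|\chi_t\|\le1-\frac1A,\qquad|\chi_t(z)|\le A\Big(\frac{1-t}{1-|z|}\Big)^3,\qquad|\chi_t'|\le\frac1{\epsilon(1-t)}.$$

Hence there is an $A_1$, independent of $t$, such that the oscillation of $\chi_t$ on $B(z_{xy},R_1)$ is at most $\delta_1/4$ unless
$$A_1^{-1}\le\frac{|x-y|}{1-t}\le A_1.\tag{13}$$
Cut $\partial\Delta$ into equal arcs of length about $(1-t)/(2A_1)$. Color them so that distinct arcs within distance $A_1(1-t)$ of each other have different colors. This takes at most $N_1$ colors, with $N_1$ independent of $t$, and (13) never holds for two points of the same color.

By Makarov's theorem [M], harmonic measure on the boundary of a simply connected domain is singular with respect to $\lambda_s$ for $s>1$. So there is a compact $K_0\subset\partial\Delta$ with $\lambda_1(K_0)=0<\nu(K_0)$.

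Starting from $v_0=0$, we construct functions $v_n$ in the disc algebra with $\|v_n\|<1$, and decreasing compact sets $K_n$ with $\nu(K_n)>\nu(K_0)/2$, such that $F_{v_n}$ is injective on $K_n$. At each step we record finitely many folds.

Given $v_n$ and $K_n$, choose $\ell_n>0$ so that $v_n$ oscillates by at most $\delta_1/4$ on $B(z_{xy},R_1)$ whenever $|x-y|\le\ell_n$. Choose $e_n>0$, with $e_n\le e_{n-1}/2$ if $n\geq1$, such that
$$|F_{v_n}(x)-F_{v_n}(y)|\ge2e_n\qquad(x,y\in K_n,\ |x-y|\ge\ell_n).\tag{14}$$
Let $\mathcal U_n$ be an open neighborhood of $v_n$, with closure in $\mathcal U_{n-1}$ if $n\ge1$, whose members $u$ have all the folds recorded so far and satisfy $\|F_u-F_{v_n}\|\le e_n/4$.

By Fatou's construction [H, Chapter 6], there is a function $\psi$ in the disc algebra that vanishes on the compact null set $K_n$ and has positive real part on $\overline\Delta\setminus K_n$. Put
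$$P=\Phi_\alpha(k\psi),\qquad v=(1-P)v_n+P\chi_t,\qquad v_{n+1}=\xi v,$$
where the parameters are chosen in the following order.

1. Take $\alpha$ so small that, for all $k$ and $t$, we have $\|v\|<1$ and $P$ oscillates by at most $\delta_1/4$ on hyperbolic discs of radius $R_1$. The first is possible by (4). The second is possible because $\log(k\psi)$ takes values in a strip of width $\pi$, and so is uniformly Lipschitz with respect to $\beta$.
2. Take $k$ so large that $v\in\mathcal U_n$ for all $t$. This is possible since $P\to0$ locally uniformly.
3. Take $t=t_n>1-2^{-n}$ so close to 1 that $|1-P|\le\delta/8$ on $B(p,R)$ for every $p\in\Lambda_t$ within hyperbolic distance $A$ of $tK_n$.
4. Take $\xi$ as in Lemma 6, applied to $v$, with $|1-\xi|\le\delta/4$ and $\xi v\in\mathcal U_n$.

Lemma 6 and inner regularity provide $K_{n+1}$. For the points $p$ of step 3 we have $|v_{n+1}-\sigma_p|\le2\delta$ on $B(p,R)$, and we record the folds $(a_p,b_p)$.

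The oscillation of $v_{n+1}$ on any set is at most twice that of $P$, plus those of $v_n$ and $\chi_t$. By (Q2),
$$|F_{v_{n+1}}(x)-F_{v_{n+1}}(y)|\ge\tfrac m2|\varphi(x)-\varphi(y)|\tag{15}$$
whenever $|x-y|\le\ell_n$ and $x,y$ have the same color for $t=t_n$.

Now take $u\in\bigcap_n\mathcal U_n$, and put $F=F_u$, $f=f_u$ and $K=\bigcap_nK_n$. Then $\nu(K)>0$.

Let $X\subset\mathbb C$ satisfy $e_{n+1}\le|X|<e_n$, and put $S=K\cap F^{-1}(X)$. Then $|F_{v_n}(S)|<2e_n$, so $|S|\le\ell_n$ by (14). Also $|F_{v_{n+1}}(S)|\le2|X|$. By (15), $\varphi(S)$ is a union of at most $N_1$ sets of diameter at most $4|X|/m$. Regularity of $\partial D$ gives, with $C$ independent of $n$,
$$\nu(K\cap F^{-1}(X))\le C|X|^s.\tag{16}$$

It remains to show that $F(x)\in\mathcal I(f)$ for $\nu$-almost every $x\in K$. For a recorded fold $(a,b)$, let $w$ be a point of $\partial D$ nearest to $\varphi(a)$. By (1), $|f(w)-F(a)|\le M\,d(a)$. By (Q1), (6) and (3), there is a constant $c_1>0$ such that
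$$f\big(\partial D\cap\Delta(w,c_1d(a))\big)\subset F(B(b,\tfrac14)).$$
Let $O_n$ be the union of the sets $\partial D\cap\Delta(w,c_1d(a))$ over the folds recorded at step $n$. Then $f$ maps every point lying in infinitely many $O_n$ into $\mathcal I(f)$.

For $x\in K$, a fold recorded at step $n$ lies in $B(t_nx,A+R)$. By (2) and regularity, $O_n$ therefore occupies a fixed positive proportion of the $\lambda_s$-measure of $\partial D\cap\Delta(\varphi(x),C\,d(t_nx))$, for a suitable constant $C$. Since $d(t_nx)\to0$, the set $\varphi(K)\setminus\bigcup_{n\ge j}O_n$ has no density points in $\partial D$, and so is $\lambda_s$-null for each $j$.

Thus the image of $\nu|_K$ under $F$ is a nonzero measure carried by $\mathcal I(f)$. By (16) and the mass distribution principle, $\lambda_s(\mathcal I(f))>0$. ∎

## 5. Application to the Becker Criterion.

**Proof of Theorem D.** By Becker and Pommerenke [BP] (see also [G2, §4]), there are $\tau'\in(1,\tau)$ and a locally univalent, nonunivalent $g$ on $\mathbb H$ with $|g''/g'|\le\tau'/(2\Im z)$. For analytic $\rho$ with values in $\mathbb H$, the Schwarz–Pick lemma gives
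$$|(\log g'\circ\rho)'(z)|\le\frac{\tau'}{2\Im z}\quad\text{on }\mathbb H,\qquad|(\log g'\circ\rho)'(z)|\le\frac{\tau'}{1-|z|^2}\quad\text{on }\Delta.\tag{17}$$
So (i) follows from Theorem C(i), and (ii) from Theorem A.

For (iii), let $D$ be the interior of the Julia curve of $z^2+\epsilon$, with $\epsilon\ne0$ small. This curve is an $s$-regular quasicircle [PU, Chapter 9], and $s>1$ by [R]. It is the image of the unit circle under a quasiconformal self-map of $\mathbb C$ whose dilatation tends to 1 as $\epsilon\to0$. By reflection, a suitable Riemann map $\varphi$ of $D$ has a quasiconformal extension fixing $\infty$ whose Beltrami coefficient has norm $k\to0$.

Such a map satisfies $(1-|z|^2)|\varphi''/\varphi'|\le6k$. This follows from the bound 6 for univalent functions and Schwarz's lemma, applied to the holomorphic family obtained by scaling the Beltrami coefficient. Choose $\epsilon$ so that $6k\le\tau-\tau'$.

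Take $f$ and $\rho$ from Theorem C(ii), and put $F=f\circ\varphi$. Then
$$F''/F'=(\log g'\circ\rho\circ\varphi)'+\varphi''/\varphi',$$
so $|F''/F'|\le\tau/(1-|z|^2)$ by (17). Finally, $\mathcal I(F)=\mathcal I(f)$ has dimension $s>1$. ∎
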